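\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{Reconstruction of the characteristic polynomial\\ from Jacobi's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cvetkovi\'c asked whether the characteristic polynomial $\phi^G$ of a graph on $n\geq 3$ vertices is determined by those of its vertex-deleted subgraphs. The main theorem of a recent paper of Spier says that this is so modulo $4$ when $n$ is even or the walk matrix has small rank over $\F_2$. We give a short, self-contained proof that needs neither hypothesis. This settles the case left open there and repairs a gap in the case $n\equiv 2\pmod 4$. Our tool is Jacobi's identity for the minors of an inverse matrix. It also gives brief proofs of Spier's results that $\phi^G\pmod 4$ determines $\phi^{\overline G}\pmod 4$, and that $(\phi^G,\phi^{\overline G})$ can be computed efficiently from the generalized polynomial deck.
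\end{abstract}

\section{Introduction}\label{sec:intro}

According to the Ulam--Kelly conjecture~\cite{kelly}, the vertex-deleted subgraphs of a graph on three or more vertices determine it up to isomorphism. In 1973 Cvetkovi\'c raised the corresponding question for spectra (see~\cite{gutman}).

Let $G$ be a graph on the vertex set $[n]$, with adjacency matrix $A$, complement $\overline G$ and characteristic polynomial $\phi^G(x)=\det(xI-A)$. The multiset $\{\phi^{G\setminus i}\}_{i\in[n]}$ is its \emph{polynomial deck}. An invariant is \emph{reconstructible} from the polynomial deck if graphs with equal polynomial decks have equal values of the invariant.

\begin{question}[Polynomial reconstruction problem]\label{q:prp}
For $n\geq 3$, is $\phi^G$ reconstructible from the polynomial deck?
\end{question}

The members of the deck add up to the derivative of $\phi^G$, so only the constant coefficient is in doubt. The partial results are surveyed by Sciriha and Stani\'c~\cite{survey}.

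With more data the answer is positive. Tutte~\cite{tutte} recovered $\phi^G$ from the subgraphs $G\setminus i$ themselves. Hagos~\cite{hagos} showed that the \emph{generalized polynomial deck} $\{(\phi^{G\setminus i},\phi^{\overline G\setminus i})\}_{i\in[n]}$ is enough, and Spier made this effective.

\begin{theorem}[Theorem 4 in~\cite{spier}]\label{thm:efficient}
Let $n\geq 3$. Suppose that for each $i\in[n]$ we are given $\phi^{G\setminus i}$ together with the top $\lceil\frac{n+4}{2}\rceil$ coefficients of $\phi^{\overline G\setminus i}$. Then $(\phi^G,\phi^{\overline G})$ can be computed in polynomial time.
\end{theorem}

Spier's main result concerns the polynomial deck alone. Let $\one$ be the all-ones vector and $W^G=(\one\ \ A\one\ \cdots\ A^{n-1}\one)$ the walk matrix. Theorems 8 and 9 of~\cite{spier} state that $\phi^G\pmod 2$ and $W^G\pmod 2$ are reconstructible, and that $\phi^G\pmod 4$ and $\phi^{\overline G}\pmod 4$ are reconstructible provided that $n$ is even or $W^G$ has rank less than $\lceil n/2\rceil$ over $\F_2$. Whether the proviso can be dropped is posed there as an open problem. We prove the theorem without it.

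\begin{theorem}\label{thm:main}
For every graph $G$ with $n\geq 3$ vertices, $\phi^G\pmod 4$, $\phi^{\overline G}\pmod 4$ and $W^G\pmod 2$ are reconstructible from the polynomial deck.
\end{theorem}

Here the rows of $W^G$ are indexed by the members of the deck. The statement about the complement follows from the one about $\phi^G$ by the next result, which refines a theorem of Ji, Tang, Wang and Zhang~\cite{ji} on cospectral graphs.

\begin{theorem}[Theorem 12 in~\cite{spier}]\label{thm:complement}
One can compute $\phi^{\overline G}\pmod 4$ from $\phi^G\pmod 4$.
\end{theorem}

The arguments modulo $4$ in~\cite{spier} pass from coefficients to traces of powers of $A$. They rely on a trace formula from~\cite{ji}, the power sum congruences of Anni, Ghitza and Medvedovsky~\cite{anni}, a lemma of Wang~\cite{wang}, and the $2$-adic analysis of sums over integer partitions. For $n\equiv 2\pmod 4$ that analysis contains an error, which we describe in Section~\ref{sec:questions}. More recently, Lv, Wang and Zhang~\cite{lv} studied pairs of graphs for which both $\phi^G-\phi^H$ and $\phi^{\overline G}-\phi^{\overline H}$ are constant modulo $4$. They showed that the two constants agree, and that they vanish for even $n$. Equality of the polynomial decks gives only the first of these two hypotheses directly.

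Our proofs use none of these results, and no traces or partitions. We write $\det(I-tA)=p^2+2\delta$ and substitute this into Jacobi's identity. The square root $p$ modulo $2$ is familiar from Wang's work~\cite{wang}; the new step is to follow the remainder $\delta$ under vertex deletion. Theorem~\ref{thm:complement} then becomes a one-line induction, and Theorem~\ref{thm:main} takes a few lines unless $n\equiv 2\pmod 4$. That case takes about a page more. The use of walk generating functions goes back to Godsil and McKay~\cite{gm} and Hagos~\cite{hagos}. For Theorem~\ref{thm:efficient} we keep Spier's strategy and only shorten it, by removing the Hankel matrices and the rank criterion.

Theorems~\ref{thm:efficient}, \ref{thm:complement} and~\ref{thm:main} are proved in Sections~\ref{sec:efficient}, \ref{sec:complement} and~\ref{sec:mod4}, respectively. Section~\ref{sec:questions} contains remarks and a question.

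\section{Efficient reconstruction}\label{sec:efficient}

We work with the reversed characteristic polynomial. Put
\[
P=\det(I-tA)=t^n\phi^G(1/t)=\sum_{k=0}^n c_kt^k,\qquad
M=\adj(I-tA)=P\sum_{k\geq 0}A^kt^k,
\]
and $Q=\one^TM\one$, so that $\deg Q<n$. For the graph with no vertices, $P=1$ and $Q=0$. A subscript on a polynomial attached to $G$ lists deleted vertices: $P_i$ belongs to $G\setminus i$ and $P_{ij}$ to $G\setminus\{i,j\}$. By Cramer's rule, the diagonal entry $M_{ii}$ is $P_i$.

Since $(-1)^kc_k$ is the sum of the principal minors of $A$ of order $k$,
\begin{equation}\label{eq:count}
\sum_i c_k(G\setminus i)=(n-k)c_k,\qquad
\sum_{i<j}c_k(G\setminus\{i,j\})=\binom{n-k}{2}c_k .
\end{equation}
Let $J=\one\one^T$, and let $\overline A=J-I-A$. Expanding the determinant of the rank one update $I-tA+tJ=(1+t)I+t\overline A$ gives
\begin{equation}\label{eq:compl}
P+tQ=\sum_{k=0}^n c_k(\overline G)\,(-t)^k(1+t)^{n-k}.
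\end{equation}
This relation is triangular with diagonal entries $\pm1$. So, for any $s$, the top $s$ coefficients of $\phi^{\overline G}$ and the residue of $P+tQ$ modulo $t^s$ determine each other, both over $\Z$ and modulo $4$.

The following lemma contains two instances of Jacobi's identity. The second is due to Godsil and McKay~\cite{gm}.

\begin{lemma}\label{lem:jacobi}
For all vertices $i$, and all $j\neq i$,
\begin{align}
P_iP_j-PP_{ij}&=M_{ij}^2,\label{eq:jacobi}\\
P_iQ-PQ_i&=(M\one)_i^2.\label{eq:gm}
\end{align}
\end{lemma}

\begin{proof}
Let $R=(I-tA)^{-1}=M/P$ and $X=R-Re_ie_i^TR/R_{ii}$. Row $i$ and column $i$ of $X$ vanish, and $(I-tA)X$ agrees with $I$ outside row $i$. Hence $X$ is the matrix $R$ of the graph $G\setminus i$, padded with zeros. Thus $X_{jj}=P_{ij}/P_i$ and $\one^TX\one=Q_i/P_i$. Multiply both equations by $PP_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
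If $n=3$, then~\eqref{eq:count} gives the number of edges $-c_2$, which determines $G$. Let $n\geq4$ and $r=\lceil n/2\rceil$, so that $\lceil\frac{n+4}{2}\rceil=r+2\leq n$.

By~\eqref{eq:count} we know $P$ modulo $t^n$ and the top $r+2$ coefficients of $\phi^{\overline G}$. By~\eqref{eq:compl} we then know $Q$ and each $Q_i$ modulo $t^{r+1}$. Since $(M\one)_i$ has constant term $1$, a power series square root in~\eqref{eq:gm} gives $M\one$ modulo $t^{r+1}$. Dividing by $P$ gives $\one,A\one,\dots,A^r\one$, and the inner products of these vectors give $N_k=\one^TA^k\one$ for all $k\leq n$.

Now compare coefficients in $Q=P\sum_kN_kt^k$. The coefficient of $t^n$ reads $0=nc_n+\sum_{k<n}c_kN_{n-k}$, which gives $c_n$. The lower coefficients give $Q$, and~\eqref{eq:compl} gives $\phi^{\overline G}$. We have used polynomially many arithmetic operations, on integers with $O(n\log n)$ digits.
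\end{proof}

\section{Characteristic polynomial modulo $4$}\label{sec:complement}

We use two facts about squares throughout. Over $\F_2$, the map $f\mapsto f^2=f(t^2)$ on power series is additive and injective. Over $\Z$, if $f\equiv g\pmod 2$, then $f^2\equiv g^2\pmod 4$.

Over $\F_2$ the matrix $A$ is alternating, so its principal minors of odd order vanish. Hence $c_k$ is even for odd $k$, and we may define $p,\delta\in\Z[t]$ by
\[
p=\sum_k c_{2k}t^k,\qquad P=p^2+2\delta .
\]
Note that $p(0)=1$, $\deg p\leq\lfloor n/2\rfloor$ and $\deg\delta\leq n$. Knowing $P$ modulo $4$ is the same as knowing $p$ and $\delta$ modulo $2$. The polynomial deck supplies the column vectors $\bp=(p_i)_{i\in[n]}$ and $\bd=(\delta_i)_{i\in[n]}$.

The next lemma is a generating function form of Wang's relation among the columns of $W^G$ modulo $2$ (see~\cite{wang}).

\begin{lemma}\label{lem:walks}
Over $\F_2$ we have $\bp/p=\sum_{k\geq0}A^k\one\,t^k$. Equivalently, $(I+tA)\bp=p\one$, or $M\one=p\bp$.
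\end{lemma}

\begin{proof}
Over $\F_2$ we have $(A^{2k+1})_{ii}=(A^ke_i)^TA(A^ke_i)=0$ and $(A^{2k})_{ii}=\sum_j(A^k)_{ij}^2=(A^k\one)_i$. Therefore
\[
\Bigl(\frac{p_i}{p}\Bigr)^2=\frac{P_i}{P}=\sum_k(A^k)_{ii}\,t^k=\Bigl(\sum_k(A^k\one)_i\,t^k\Bigr)^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Q}
For every graph, $Q\equiv nP+2\delta\pmod 4$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The induction hypothesis says $Q_i\equiv nP_i-p_i^2\pmod 4$. By~\eqref{eq:gm} and Lemma~\ref{lem:walks},
\[
P_iQ\equiv P(nP_i-p_i^2)+p^2p_i^2=nPP_i-2\delta p_i^2\equiv P_i(nP+2\delta)\pmod 4 .
\]
We may cancel $P_i$, because its constant term is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complement}]
From $P\pmod 4$ we get $\delta\pmod 2$, and so $Q\pmod 4$ by Proposition~\ref{prop:Q}. Now apply~\eqref{eq:compl}.
\end{proof}

Modulo $2$, Proposition~\ref{prop:Q} says $Q/P=n$. In particular, over $\F_2$,
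\begin{equation}\label{eq:even}
\text{if $n$ is even, then $\one^TA^k\one=0$ for all $k\geq0$, and $\one^T\bp=0$.}
\end{equation}

\section{Reconstruction modulo $4$}\label{sec:mod4}

We first collect the identities satisfied by $\bd$. Set $p_{ii}=0$, and let $\Pi$ be the symmetric matrix $(p_{ij})$. A prime denotes the derivative in $t$.

\begin{lemma}\label{lem:delta}
The following hold over $\F_2$.
\begin{enumerate}
\item[(a)] $M=\bp\bp^T+p\Pi$, and for all $i,j$,
\[
\delta_ip_j^2+\delta_jp_i^2\equiv\delta p_{ij}^2+p\,p_ip_jp_{ij}\pmod{p^2}.
\]
\item[(b)] $(I+t^2A)\bd=\delta\one+p\bg$, where the entries of $\bg$ are polynomials of degree at most $\lfloor n/2\rfloor+1$.
\item[(c)] If $n$ is even, then $\one^T\bd=\delta+tpp'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $i=j$ is clear. For $i\neq j$, Equation~\eqref{eq:jacobi} modulo $2$ gives $M_{ij}\equiv p_ip_j+pp_{ij}$. Hence, modulo $4$, the same equation reads
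\[
(p_i^2+2\delta_i)(p_j^2+2\delta_j)-(p^2+2\delta)(p_{ij}^2+2\delta_{ij})\equiv(p_ip_j+pp_{ij})^2 .
\]
Expand, cancel $p_i^2p_j^2$, divide by $2$, and discard the multiples of $p^2$.

(b) By (a) and $M_{ii}=p_i^2+2\delta_i$, every $v\in\Z[t]^n$ satisfies
\begin{equation}\label{eq:form}
v^TMv\equiv(v^T\bp)^2+2\sum_iv_i^2\delta_i+2p\sum_{i<j}v_iv_jp_{ij}\pmod 4 .
\end{equation}
Take $v=(I-tA)e_k$. Then $v^TMv=P=p^2+2\delta$. Modulo $2$ we have $v^T\bp\equiv p$ by Lemma~\ref{lem:walks}, and $v_i^2\equiv(I+t^2A)_{ki}$. So~\eqref{eq:form} is row $k$ of (b), with $g_k=\sum_{i<j}v_iv_jp_{ij}$ of degree at most $2+\lfloor(n-2)/2\rfloor$.

(c) Let $n=2m$, and take $v=\one$ in~\eqref{eq:form}. The left side is $2mp^2+2\delta$ modulo $4$ by Proposition~\ref{prop:Q}, and $\one^T\bp$ is even by~\eqref{eq:even}. Since $\binom{2m-2k}{2}\equiv m+k\pmod 2$, Equation~\eqref{eq:count} gives $\sum_{i<j}p_{ij}\equiv mp+tp'\pmod 2$. Hence $mp^2+\delta=\one^T\bd+p(mp+tp')$ over $\F_2$.
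\end{proof}

For the rest of the section, $G$ and $H$ are graphs on $n\geq3$ vertices, labelled so that $\phi^{G\setminus i}=\phi^{H\setminus i}$ for all $i$. They share the vectors $\bp$ and $\bd$. We write $A,p,\delta$ for the data of $G$, and $B,q,\varepsilon$ for the corresponding data of $H$. By~\eqref{eq:count} there is an integer $c$ with
\[
(p^2+2\delta)-(q^2+2\varepsilon)=ct^n,
\]
and our aim is to show that $4\mid c$. Put $m=\lfloor n/2\rfloor$.

\begin{proposition}\label{prop:even}
If $c$ is even, then $4\mid c$.
\end{proposition}

\begin{proof}
Over $\F_2$ we have $p=q$ and $\delta+\varepsilon=(c/2)t^n$. If $n$ is even, then $\delta=\varepsilon$ by Lemma~\ref{lem:delta}(c).

Let $n$ be odd. Adding the rows of Lemma~\ref{lem:delta}(b) gives
\[
(\one+t^2A\one)^T\bd=\delta+p\,\one^T\bg .
\]
The left side is the same for $H$, since $A\one=B\one$ over $\F_2$ by Lemma~\ref{lem:walks}. So $(c/2)t^n=pf$ for some $f\in\F_2[t]$ with $\deg f\leq m+1<n$. As $p(0)=1$, this forces $t^n\mid f$, and so $f=0$.
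\end{proof}

If $n$ is odd, then $c$ is even, so odd orders are done. It remains to rule out that $n=2m$ and $c$ is odd. In that situation we may exchange $G$ and $H$ so that $c_n(G)$ is odd. Then, over $\F_2$,
\begin{equation}\label{eq:pq}
p=q+t^m,\qquad \deg q<\deg p=m,\qquad \gcd(p,q)=1 .
\end{equation}
The next result disposes of $n\equiv0\pmod 4$.

\begin{proposition}\label{prop:0mod4}
If $c$ is odd, then $m$ is odd and $p'=t^{m-1}$ over $\F_2$.
\end{proposition}

\begin{proof}
Over $\Z$ we have $p=q+ct^m$, so $2(\delta-\varepsilon)=-2ct^mq+(c-c^2)t^n$. Over $\F_2$, therefore, $\delta+\varepsilon=t^mq+\gamma t^n$ for a constant $\gamma$. On the other hand, Lemma~\ref{lem:delta}(c) gives
\[
\delta+\varepsilon=t(pp'+qq')=t^m(tq'+mq)+mt^n .
\]
Since $\deg q<m$, it follows that $tq'=(m+1)q$. Setting $t=0$ shows that $m$ is odd. Then $q'=0$, and so $p'=t^{m-1}$.
\end{proof}

\begin{proposition}\label{prop:2mod4}
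The integer $c$ is even.
\end{proposition}

\begin{proof}
Suppose not. Then $n=2m$ with $m\geq3$ odd, and~\eqref{eq:pq} holds. We work in characteristic $2$. The plan is to solve Lemma~\ref{lem:delta}(b) for $\bd$, and to show that the solution violates Lemma~\ref{lem:delta}(a).

\smallskip
\emph{Step 1: the walk vectors span a self-dual space.}
Adding the equations $(I+tA)\bp=p\one$ and $(I+tB)\bp=q\one$ gives
\begin{equation}\label{eq:AB}
(A+B)\bp=t^{m-1}\one .
\end{equation}
Let $u_k=A^k\one$. Dividing~\eqref{eq:AB} by $p$ and using Lemma~\ref{lem:walks}, we find
\[
(A+B)u_k=0\quad(0\leq k\leq m-2),\qquad (A+B)u_{m-1}=\one .
\]
The vectors $u_0,\dots,u_{m-1}$ are independent: applying $(A+B)A^{m-1-k}$ to a relation whose last term is $u_k$ would give $\one=0$. By~\eqref{eq:even}, all the products $u_k^Tu_l$ vanish. So their span $C\subseteq\F_2^{2m}$ satisfies $C=C^\perp$.

\smallskip
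\emph{Step 2: solving for $\bd$.}
The polynomial $\delta_i$ has constant term $0$, and its coefficient of $t$ is $-c_2(G\setminus i)$, the number of edges of $G\setminus i$. Thus $\bd\equiv t(c_2\one+u_1)\pmod{t^2}$. We claim that if $v\in\F_2^n$ satisfies $v^T\one=0$ and $v^T(A+B)\bd=0$, then
\begin{equation}\label{eq:claim}
v^T(I+t^2A)\bd=(v^Tu_1)\,tpq .
\end{equation}
Indeed, the left side is unchanged when $A$ is replaced by $B$. By Lemma~\ref{lem:delta}(b) it is divisible by $p$ and by $q$, with quotients of degree at most $m+1$. By~\eqref{eq:pq} it equals $pqr$ with $\deg r\leq1$. Reducing modulo $t^2$ shows that $r=(v^Tu_1)t$.

Taking $v=u_k$ in~\eqref{eq:claim} gives $u_k^T\bd=t^2u_{k+1}^T\bd$ for $0\leq k\leq m-2$. As $t^2$ divides $u_{m-1}^T\bd$, it follows that $t^{2m}$ divides $u_0^T\bd$, which has degree less than $2m$. So $u_k^T\bd=0$ for all $k<m$. This has two consequences. First, by Lemma~\ref{lem:delta}(c) and Proposition~\ref{prop:0mod4},
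\begin{equation}\label{eq:deltavalue}
\delta=tpp'=t^mp .
\end{equation}
Second, the coefficient vectors of $\bd$ lie in $C^\perp=C$, so $(A+B)\bd$ is a multiple of $\one$. Hence~\eqref{eq:claim} holds for every $v$ orthogonal to $\one$, which says that $(I+t^2A)(t\bd+pq\one)$ is a multiple of $\one$. Squaring the entries in Lemma~\ref{lem:walks} shows that $I+t^2A$ sends the vector $(p_i^2)_i$ to $p^2\one$. Since $I+t^2A$ is invertible over $\F_2(t)$, there is an $\eta\in\F_2(t)$ with
\begin{equation}\label{eq:solution}
t\delta_i=pq+\eta\,p_i^2\qquad\text{for all } i .
\end{equation}

\smallskip
\emph{Step 3: evaluating at a root of $p$.}
By~\eqref{eq:solution}, $t(\delta_ip_j^2+\delta_jp_i^2)=pq(p_i^2+p_j^2)$. Insert this and~\eqref{eq:deltavalue} into Lemma~\ref{lem:delta}(a), cancel $p$, and use $q\equiv t^m\pmod p$. We get, for all $i,j$,
\begin{equation}\label{eq:conic}
t^m(p_i^2+p_j^2)\equiv t^{m+1}p_{ij}^2+t\,p_ip_jp_{ij}\pmod p .
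\end{equation}
Since $p'=t^{m-1}$ and $p(0)=1$, the polynomial $p$ has $m\geq3$ distinct roots in $\overline{\F}_2$. Choose a root $\lambda\notin\{0,1\}$. The vector $z=\bp(\lambda)$ is nonzero by~\eqref{eq:AB}. Fix $i$ with $z_i\neq0$, and let $y=\Pi(\lambda)e_i$.

Substituting $M=\bp\bp^T+p\Pi$ into $M\one=p\bp$ and into $(I+tA)M=p^2I$, and using Lemma~\ref{lem:walks} and~\eqref{eq:even}, gives $\Pi\one=\bp$ and $(I+tA)\Pi=pI+\one\bp^T$. Therefore
\[
\one^Ty=z_i,\qquad (I+\lambda A)y=z_i\one,\qquad \one^Tz=0,\qquad (I+\lambda A)z=0 .
\]
So each $v\in\{y,z\}$ satisfies $(I+J)v=\lambda Av$, and the entrywise square $w$ of either vector satisfies $(I+J)w=\lambda^2Aw$. Since $\lambda\neq\lambda^2$ and both matrices are symmetric, $w^T(I+J)v=0$. That is, $w^Tv=(\one^Tw)(\one^Tv)$, and so
\[
\sum_jy_j^3=z_i^3,\qquad \sum_jy_j^2z_j=\sum_jy_jz_j^2=0 .
\]
Now evaluate~\eqref{eq:conic} at $\lambda$, multiply by $y_j$, and sum over $j$. The result is $\lambda^mz_i^3=\lambda^{m+1}z_i^3$, a contradiction.
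\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:even} and~\ref{prop:2mod4} give $\phi^G\equiv\phi^H\pmod 4$. Then $\phi^{\overline G}\equiv\phi^{\overline H}\pmod 4$ by Theorem~\ref{thm:complement}, and $W^G\equiv W^H\pmod 2$ by Lemma~\ref{lem:walks}.
\end{proof}

\section{Remarks and questions}\label{sec:questions}

We first explain why the case $n\equiv2\pmod4$ needed a new argument. In the arXiv version of~\cite{spier}, the proof of Proposition 35 replaces $\one^TA^2\one$ modulo $4$ by $\frac12(\tr A^4+\tr A^2+2\tr I)$. For the edgeless graph these two numbers are $0$ and $n$, which are incongruent. The formula from~\cite{ji} that is being applied has $\tr A=0$ in place of $\tr I$. After this correction, the constant coefficient of $\phi^G$ cancels from the last congruence of that proof. Proposition~\ref{prop:2mod4} shows that the statement is nevertheless true.

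Sections~\ref{sec:complement} and~\ref{sec:mod4} use only that $A$ is a symmetric integer matrix with zero diagonal, provided that the complement is read as $J-I-A$ and edges are counted with their weights. So Theorem~\ref{thm:main} also holds for signed graphs, as Spier expected. In that setting the modulus $4$ is best possible. As noted in~\cite{survey,spier}, the balanced and unbalanced signed $n$-cycles have the same polynomial deck, and their characteristic polynomials differ by $4$. Any improvement must therefore use more about adjacency matrices than we have.

\begin{question}
For graphs with at least three vertices, is $\phi^G\pmod 8$ reconstructible from the polynomial deck?
\end{question}

\end{document}
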